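\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hom}{Hom}
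\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The ambient space does not determine the invariants]
{The ambient space does not determine the Gromov--Witten invariants of
  an ample orbifold hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The genus-zero Gromov--Witten invariants of an ample hypersurface
  $Y$ in an orbifold $X$ are not determined by the deformation class
  of the pair $(X,\cO(Y))$.  We prove this in every dimension $\dim X
  \geq 3$, for invariants with no insertions, and show that the bound
  on the dimension is sharp.  So no corrected Quantum Lefschetz
  Hyperplane Principle can express these invariants, in general,
  through the twisted Gromov--Witten theory of $X$.  We also find a
  twisted $J$-function on a weighted projective space whose
  non-equivariant limit exists but does not restrict to a point on the
  Lagrangian cone of the hypersurface.
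\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an orbifold: a connected smooth proper Deligne--Mumford
stack over $\CC$, with trivial generic isotropy and projective coarse
moduli space $|X|$.  Let $L$ be a line bundle on $X$ which is ample,
in the sense that a power of it descends to an ample line bundle on
$|X|$.  By a \emph{hypersurface} in $(X,L)$ we mean the zero locus $i
\colon Y \to X$ of a transverse section of $L$.  For $d \in
H_2(X;\QQ)$, write $X_{0,n,d}$ for the stack of $n$-pointed genus-zero
twisted stable maps of degree $d$ \cite{AGV}, and $\iota \colon
Y_{0,n,\delta} \to X_{0,n,i_\star\delta}$ for the map induced by $i$.
The \emph{ambient invariants} of $Y$ are its genus-zero Gromov--Witten
invariants with insertions restricted from the Chen--Ruan cohomology
of $X$, summed over all $\delta$ with $i_\star \delta = d$.  The
simplest have no insertions at all:
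\[
N_d(Y) = \sum_{\delta : i_\star \delta = d} \deg\, [Y_{0,0,\delta}]^\vir .
\]
If $L$ is pulled back from $|X|$ then it is convex, the complex
$L_{0,n,d} = R\pi_\star \ev^\star L$ formed on the universal curve is
a vector bundle, and its Euler class satisfies \cite{KKP,CGIJJM}:
\[
\tag{$\dagger$}
\sum_{\delta : i_\star \delta = d}
\iota_\star [Y_{0,n,\delta}]^\vir = [X_{0,n,d}]^\vir \cap \be(L_{0,n,d}).
\]
The ambient invariants of $Y$ are then limits of twisted invariants of
$X$, and can be computed from the Gromov--Witten theory of $X$
\cite{CG,Tseng}.

Coates, Gholampour, Iritani, Jiang, Johnson and Manolache
\cite{CGIJJM} discovered that for a general ample $L$ there may be no
class at all that can take the place of $\be(L_{0,n,d})$ in
($\dagger$).  Their examples are spaces of constant maps, with four
orbifold marked points, to weighted projective spaces.  They left open
the problem of relating the invariants of $Y$ to the twisted
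invariants of $X$ in some other way.

There has since been much progress on the positive side.  Wang
\cite{Wang1}, Zhou \cite{Zhou} and Webb \cite{Webb} obtained mirror
theorems without convexity for complete intersections in toric stacks
and other GIT quotients.  Gu\'er\'e \cite{Guere} and
Janda--Sultani--Zhou \cite{JSZ} determined the ambient invariants of
large classes of non-convex complete intersections in weighted
projective spaces.  Wang \cite{Wang2} proved a Quantum Lefschetz
theorem for arbitrary $X$, which turns certain points on the
Lagrangian cone of $X$ into points on that of $Y$.  One might
therefore expect that the theory of $X$ always determines the ambient
invariants of $Y$, by a rule more complicated than ($\dagger$).  We
will show that there is no such rule.

A \emph{polarized family} is a smooth proper family $\cX \to B$ of
orbifolds $X^t$ over a smooth irreducible variety, with a line bundle
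whose restriction $L^t$ to each $X^t$ is ample.  Chen--Ruan
cohomology, characteristic classes, and Gromov--Witten invariants of
all genera, twisted or not, are constant in such a family.  So any
rule that uses only these data, and in particular ($\dagger$), has the
following consequence.
\[
\tag{$\ddagger$}
\parbox{0.82\textwidth}{Hypersurfaces in two members of a polarized
  family have the same ambient invariants.}
\]
Here classes on the two members are identified by parallel transport
along a suitable path in $B$.

\begin{theorem}
  \label{thm:main}
  For every $m \geq 1$ there are a polarized family $(X^t,L^t)$ of
  orbifolds of dimension $m+2$ over $\Aff^1$, hypersurfaces $Y^0$ in
  $(X^0,L^0)$ and $Y^1$ in $(X^1,L^1)$, and a degree $d$, such that:
  \begin{align*}
    N_d(Y^0) &= (-1)^{m-1} \prod_{j=0}^{m-1} \Big(j + \frac{1}{9m+3}\Big)^3,
    &
    N_d(Y^1) &= 0.
  \end{align*}
  Moreover $[X^0_{0,0,d}]^\vir = 0$.  Thus \textup{($\ddagger$)} fails
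  in every dimension greater than two.  In dimension two,
  \textup{($\ddagger$)} always holds.
\end{theorem}

As $[X^0_{0,0,d}]^\vir$ is zero and $N_d(Y^0)$ is not, no class can
replace $\be(L_{0,0,d})$ in ($\dagger$).  So the phenomenon of
\cite{CGIJJM} occurs here too, in positive degree and without marked
points.  The isotropy groups in Theorem~\ref{thm:main} are large.  In
dimension three, the lines on a cubic surface give an example with the
smallest possible isotropy.

\begin{theorem}
  \label{thm:lines}
  There is a polarized family of weighted blow-ups of $\PP^3$, with
  isotropy groups of order at most two, together with hypersurfaces
  $Y^0$, $Y^1$ in two of its members and a monodromy-invariant degree
  $d$, such that $N_d(Y^0) = 6$ and $N_d(Y^1) = 5$.
\end{theorem}

A more modest hope, raised in \cite[\S6]{CGIJJM}, is that twisted
generating functions give the right answer when their non-equivariant
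limits exist.  A conjecture of Coates--Corti--Iritani--Tseng, recorded
in \cite[Conjecture~5.2]{OP}, predicts that a point of the twisted
Lagrangian cone whose restriction to $Y$ has a limit yields a point on
the cone of $Y$.  Sultani and Webb \cite{SW} refuted this with an
example in which the limit exists only after restriction.  They proved
that the prediction is correct for twisted quasimap $I$-functions
whose limit exists before restriction.  We show that this repair does
not extend to all points of the twisted cone.

\begin{theorem}
  \label{thm:limit}
  Let $X = \PP(1,1,2,3,5)$ and $L = \cO(k)$, where $k$ is $12$ or
  $72$, and let $Y$ be a hypersurface in $(X,L)$.
  \begin{enumerate}
  \item Every genus-zero Euler-twisted invariant of $(X,L)$ has a
    non-equivariant limit, but these limits are not all equal to the
    corresponding invariants of $Y$.  For $k=12$, $Y$ is a Calabi--Yau
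    threefold.
  \item For $k=72$, the twisted $J$-function $J^\tw(x \one_{2/5})$ has
    a non-equivariant limit on $X$, coefficient by coefficient.  The
    restriction of this limit does not give a point on the Lagrangian
    cone of $Y$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:limit} is a dimension count, which we give first.
The other two examples come from a rational curve that lies on $Y$ but
disappears when $X$ is deformed.  They are constructed in
\S\ref{sec:lines} and \S\ref{sec:all}, using a local calculation from
\S\ref{sec:combs}.  Surfaces are treated in \S\ref{sec:invariance}.

\section{Non-equivariant limits on a weighted projective space}
\label{sec:limit}

In this section we prove Theorem~\ref{thm:limit}.  Hypersurfaces
exist for both values of $k$: one is defined by
\[
x_0^k + x_1^k + x_2^{k/2} + x_3^{k/3} + x_2 x_4^{(k-2)/5} = 0.
\]
Each twisted sector of $X$ is a point.  They are indexed by the
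following fractions $f$, and we write $\one_f$ for the corresponding
unit classes.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
  f & 1/2 & 1/3 & 2/3 & 1/5 & 2/5 & 3/5 & 4/5 \\ \hline
  \age_f TX & 2 & 2 & 2 & 7/5 & 9/5 & 11/5 & 13/5 \\
  \age_f L & 0 & 0 & 0 & 2/5 & 4/5 & 1/5 & 3/5
\end{array}
\]
Twisted invariants \cite{Tseng} are integrals against
$[X_{0,n,d}]^\vir \cap \be_\lambda(L_{0,n,d})$, where
$\be_\lambda(V) = \sum_{j \geq 0} \lambda^{\rk V - j} c_j(V)$.  We
identify a degree with the degree of $\cO(1)$.  On the part of
$X_{0,n,d}$ where the marked points lie in sectors $f_1,\ldots,f_n$,
orbifold Riemann--Roch gives:
\begin{equation}
  \label{eq:v}
  v := \vdim X_{0,n,d} - \rk L_{0,n,d}
  = (12-k)d + \sum_{j=1}^n \big(1 - \age_{f_j} TX + \age_{f_j} L\big).
\end{equation}
The coefficient of $\lambda^{-p}$ in $[X_{0,n,d}]^\vir \cap
\be_\lambda(L_{0,n,d})$ is a cycle class of dimension $v-p$.

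If all the marked points are twisted then $v \leq 0$ by the table, and
no negative powers of $\lambda$ occur.  Both $[X_{0,n,d}]^\vir$ and
$L_{0,n,d}$ are compatible with pullback along the map that forgets an
untwisted marked point.  This leaves only the case where $d=0$, $n=3$
and some marked point is untwisted.  There $L$ pulls back to a
degree-zero line bundle on an irreducible curve with at most two
orbifold points, so $H^1$ vanishes and $L_{0,3,0}$ is a vector bundle.
Thus all genus-zero twisted invariants are polynomials in $\lambda$.

Now consider constant maps with three marked points, of types $2/5$,
$2/5$, $1/5$.  For $X$ the virtual dimension is $-1$.  The
hypersurface $Y$ contains the point with isotropy $\mu_5$, and its
tangent weights there are $(1,1,3)$.  The moduli stack for $Y$
therefore has a single point and virtual dimension zero.  Hence:
\begin{align}
  \label{eq:threepoint}
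  \langle \one_{2/5},\one_{2/5},\one_{1/5} \rangle^{\tw}_{0,3,0} &= 0,
  &
  \langle \one_{2/5},\one_{2/5},\one_{1/5} \rangle^{Y}_{0,3,0} &\neq 0.
\end{align}
This proves part (1).

Let $k=72$ and $\tau = x\one_{2/5}$, with $x$ a formal variable.  The
twisted $J$-function is:
\[
J^\tw(\tau) = z + \tau + \sum_{n,d} \frac{Q^d}{n!}\,
\widetilde{\ev}_{n+1\,\star} \bigg( [X_{0,n+1,d}]^\vir \cap
\frac{\be_\lambda(L')\prod_{j=1}^n \ev_j^\star \tau}{z-\psi_{n+1}}
\bigg).
\]
Here $L' = L_{0,n+1,d} - \ev_{n+1}^\star L^\inv$, where $L^\inv$ is
$L$ on the sectors where $L$ has age zero and is $0$ on the others.
The tilde indicates the usual inversion of sectors and positive
normalizing factor.

If $d>0$ then $d \geq 1/30$, because $\cO(30)$ descends to $|X|$.  So
\eqref{eq:v} gives $v \leq -2+1$.  The coefficient of $\lambda^{-p}$
in $[X_{0,n+1,d}]^\vir \cap \be_\lambda(L')$ has dimension at most
$v+1-p \leq -p$, and it vanishes for $p>0$.  If $d=0$ then $n \geq 2$.
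The virtual dimension of $X_{0,n+1,0}$ is $-1$ for $n=2$ and at most
$2 - 4n/5 < 0$ for $n \geq 3$, so these terms vanish entirely.  Thus
the coefficients of $J^\tw(\tau)$ are polynomials in $\lambda$, and
the coefficient of $Q^0$ is $z+\tau$.

After the customary change of sign of $z$, the series $J^\tw(\tau)$
lies on the twisted cone, and the only point of the form $z + i^\star
\tau + O(z^{-1})$ on the cone of $Y$ is $J_Y(i^\star\tau)$.  By
\eqref{eq:threepoint}, the coefficient of $Q^0x^2z^{-1}$ in
$J_Y(i^\star \tau)$ is non-zero.  So $i^\star J^\tw(\tau)|_{\lambda=0}$
is not on the cone of $Y$, which proves part (2).

\section{Combs}
\label{sec:combs}

Fix integers $m \geq 1$ and $\rho \geq 2$, and let $Y$ be an orbifold
of dimension $m+1$.  Suppose that $Y$ contains:
\begin{itemize}
\item disjoint divisors $D_1,\ldots,D_k$, each isomorphic to the gerbe
  $\PP(\rho,\ldots,\rho)$ over $\PP^m$ and with normal bundle
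  $\cO(-m\rho-1)$;
\item a smooth closed curve $C$ with $|C| \cong \PP^1$, which meets
  each $D_i$ transversally in a single point $c_i$, has no other
  orbifold points, and has as normal bundle the pullback of
  $\cO_{\PP^1}(-1)^{\oplus m}$.
\end{itemize}
A \emph{comb} is an unmarked genus-zero stable map to $Y$ with exactly
$k+1$ non-contracted components: a \emph{handle} whose coarse space
maps birationally to $|C|$, and \emph{teeth} $T_1,\ldots,T_k$ such
that $|T_i|$ maps birationally to a line in $|D_i|$.

\begin{lemma}
  \label{lem:comb}
  Suppose that the combs are the points of an open and closed substack
  $\cM$ of $Y_{0,0,\delta}$.  Then $\cM$ has virtual dimension zero,
  and:
  \[
  \deg\,[\cM]^\vir = \bigg( (-1)^{m-1} \prod_{j=0}^{m-1}
  \Big(j+\frac{1}{\rho}\Big) \bigg)^k.
  \]
\end{lemma}

\begin{proof}
  In an unmarked genus-zero stable map, a maximal connected union of
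  contracted components meets at least three other components.  No
  point of $Y$ lies on the images of three non-contracted components
  of a comb, so a comb has no contracted components.  The handle maps
  isomorphically to $C$, and $T_i \cong \PP(1,\rho)$ is attached to it
  at $c_i$ by a node with isotropy $\mu_\rho$.  The map $T_i \to D_i$
  is given by a line through $c_i$ and a $\rho$-th root of
  $\cO_{T_i}(\rho)$.  The only root is $\cO_{T_i}(1)$, and it has
  automorphism group $\mu_\rho$.  The node is balanced, because
  $\mu_\rho$ acts on the tangent lines to $T_i$ and $C$ with weights
  $1$ and $-m\rho-1$.

  Let $\Lambda_i$ be the pullback of $\cO(D_i)$ to $T_i$; it has
  degree $-m-1/\rho$.  Let $\cM' \subset \cM$ be the closed substack
  on which all $k$ nodes persist.  By \cite[\S5]{AGV}, $\cM'$ and its
  obstruction theory are obtained from the moduli stacks of the handle
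  and the teeth by taking fiber products over the rigidified inertia
  stack of $Y$, whose relevant components are the $|D_i|$.  The handle
  is rigid and unobstructed, as the normal bundle of $C$ has no
  cohomology.  Since $H^0(\Lambda_i) = 0$, the $i$-th tooth deforms
  only inside $D_i$.  There it is unobstructed, and its evaluation map
  to $|D_i|$ is smooth.  So $\cM'$ is a $\mu_\rho^k$-gerbe over
  $(\PP^{m-1})^k$, with obstruction bundle $\bigoplus_i
  H^1(T_i,\Lambda_i)$.

  We claim that no first-order deformation of a comb smooths a node.
  Suppose that the $i$-th node is deformed to $uv = \epsilon$, where
  $\epsilon^2=0$, $u$ is a coordinate on the handle, and $v$ is a
  coordinate on $T_i$.  Near the node, the canonical section of
  $\cO(D_i)$ pulls back to
  \[
  \sigma = u\,g(u) + \epsilon\, h(u,v),
  \]
  with $g(0) \neq 0$ by transversality.  Along $T_i \setminus \{c_i\}$
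  we have $\sigma = \epsilon \sigma'$ for a section $\sigma'$ of
  $\Lambda_i$.  Substituting $u = \epsilon/v$ gives $\sigma' = g(0)/v
  + h(0,v)$.  Thus $\sigma'$ is a non-zero section of
  $\Lambda_i(c_i)$.  This bundle has degree $-m$, a contradiction.

  So $\cM$ has the same points and the same tangent spaces as the
  smooth stack $\cM'$, and therefore $\cM = \cM'$.  Let $\Theta_i$ be
  the line bundle of smoothings of the $i$-th node, that is, the
  tensor product of the two tangent lines there.  The obstruction
  bundle of $\cM$ fits into an exact sequence:
  \[
  0 \longrightarrow \bigoplus_i \Theta_i \longrightarrow \bigoplus_i
  H^1(T_i,\Lambda_i) \longrightarrow \Ob \longrightarrow 0 .
  \]
  Let $h_i$ be the hyperplane class on the $i$-th factor $\PP^{m-1}$.
  The tangent line to $|T_i|$ at $c_i$ has first Chern class $-h_i$,
  so the tangent line to $T_i$ and the bundle $\Theta_i$ both have
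  class $-h_i/\rho$.  The fiber of $\Lambda_i$ at $c_i$ has class
  zero.  The bundle $\Lambda_i(m\rho\, c_i)$ has degree $-1/\rho$ and
  no cohomology.  Hence $H^1(T_i,\Lambda_i)$ is the space of
  $\mu_\rho$-invariant principal parts at $c_i$ of order at most
  $m\rho$ in $v$.  The orders that occur are $1 + j\rho$ with $0 \leq
  j < m$, so the Chern roots are $-(j+1/\rho)h_i$.  It follows that
  $\Ob$ has rank $k(m-1) = \dim \cM$ and that:
  \[
  \be(\Ob) = \prod_{i=1}^k \prod_{j=1}^{m-1}
  \Big({-\Big(j+\frac1\rho\Big)} h_i\Big).
  \]
  Since $\int_\cM \prod_i h_i^{m-1} = \rho^{-k}$, this gives the
  stated formula.
\end{proof}

\section{An example with five lines}
\label{sec:lines}

In this section we prove Theorem~\ref{thm:lines}.  Let
$\ell_1,\ldots,\ell_5$ be disjoint lines in $\PP^3$, and let $\Pi_i$
be a plane containing $\ell_i$.  Let $X$ be the stack-theoretic
weighted blow-up of $\PP^3$ along the five lines, with weights $(1,2)$,
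where the equation of $\Pi_i$ has weight two along $\ell_i$.
Explicitly, take affine coordinates $(t,x,y)$ with $\ell_i = \{x=y=0\}$
and $\Pi_i = \{y=0\}$.  Over a neighbourhood of $\ell_i$ in this
chart, $X$ is the quotient of
\[
\big\{(t,x',y',e) : (x',y') \neq (0,0)\big\}
\]
by $\CC^\times$ acting with weights $(0,1,2,-1)$, and the blow-down is
$x = ex'$, $y = e^2y'$.

Let $H$ be the hyperplane class and $E_i = \{e=0\}$ the exceptional
divisor.  Near $E_i$, the coordinates $x'$ and $y'$ are sections of
$\cO(H-E_i)$ and $\cO(H-2E_i)$.  The fibers of $E_i \to \ell_i$ are
copies of $\PP(1,2)$, on which $\cO(E_i)$ is $\cO(-1)$.  The orbifold
locus of $X$ consists of the five curves $D_i = \{x'=e=0\}$.  As $y'$
does not vanish on $D_i$, we have $D_i \cong \PP(2,2)$, with
$\cO(E_i)|_{D_i} = \cO(1)$ and $\cO(H)|_{D_i} = \cO(2)$.  Set:
\[
L = \cO(3H - E_1 - \cdots - E_5).
\]

\begin{lemma}
  \label{lem:ample}
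  If the five lines have only finitely many common transversals and
  the planes $\Pi_i$ are general, then $L$ is ample.
\end{lemma}

\begin{proof}
  Let $\Pi_i'$ be the proper transform of $\Pi_i$, and let $G = \sum_i
  \Pi_i' = 5H - 2\sum_i E_i$.  Then $L^{\otimes 2} = \cO(G+H)$.  As
  $G$ is ample relative to $\PP^3$, the class $G+nH$ is ample for
  large $n$, and it is enough to prove that $G$ is nef.  This can be
  checked on the components of $G$, and by symmetry on $\Pi_1'$.

  The surface $\Pi_1'$ is the weighted blow-up of $\Pi_1$ at the four
  points $q_j = \Pi_1 \cap \ell_j$, $j \geq 2$, in which the line
  $\Pi_1 \cap \Pi_j$ has weight two.  On $\Pi_1'$ we have $E_1 = H$
  and $E_j^2 = -1/2$ for $j \geq 2$.  So $G$ restricts to $3H -
  2\sum_{j \geq 2} E_j$, which has self-intersection $1$.  Suppose
  that some smooth cubic curve in $\Pi_1$ is tangent to $\Pi_1 \cap
  \Pi_j$ at $q_j$ for each $j \geq 2$.  Its proper transform is then an
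  irreducible curve in this class, and the class is nef.

  To find such a cubic, choose $\Pi_1$ containing no common
  transversal.  The four points $q_j$ are then not all collinear, so
  they lie on a smooth cubic curve $\Gamma$.  Let $\Pi_j$ be spanned by
  $\ell_j$ and the tangent to $\Gamma$ at $q_j$.  The eight linear
  conditions imposed on plane cubics are independent, since
  $\cO_\Gamma(3)(-2\sum q_j)$ has degree one and hence no $H^1$.
  Therefore a smooth cubic of the required kind exists for all
  $(\Pi_1,\ldots,\Pi_5)$ in a non-empty Zariski-open set.
\end{proof}

Let $B$ be the space of configurations $(\ell_i \subset \Pi_i)$ in
which the lines are disjoint and $L$ is ample.  It is open in a
product of flag varieties, so it is the base of a polarized family.
Let $d$ be the degree with $H \cdot d = 1$ and $E_i \cdot d = 0$ for
all $i$.

Suppose now that the five lines lie on a smooth cubic surface $S$.  A
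common transversal meets $S$ in five points and so lies on $S$.  Thus
Lemma~\ref{lem:ample} applies.

\begin{proposition}
  \label{pro:count}
  For general planes $\Pi_i$, the proper transform $Y$ of $S$ is a
  hypersurface in $(X,L)$, and:
  \[
  N_d(Y) = 5 + \#\{\text{lines on $S$ disjoint from $\ell_1 \cup \cdots \cup \ell_5$}\}.
  \]
\end{proposition}

\begin{proof}
  In the coordinates above, write the equation of $S$ as $\alpha x +
  \beta y$.  Since $S$ is smooth, the quadratic forms $\alpha$ and
  $\beta$ have no common zero on $\ell_i$.  Changing $\Pi_i$ adds a
  multiple of $\beta$ to $\alpha$.  So for general $\Pi_i$, the form
  $\alpha$ has two simple zeros on $\ell_i$, and no other line of $S$
  passes through either of them.

  The equation of $S$ induces the section $\alpha x' + \beta e y'$ of
  $L$.  Consider one of its zeros on $E_i$.  If $\alpha \neq 0$ there,
  the $x'$-derivative is non-zero.  If $\alpha = 0$ and $x' \neq 0$,
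  the $t$-derivative is non-zero.  If $\alpha = x' = 0$, the
  $e$-derivative is $\beta y' \neq 0$.  So the section is transverse.
  Its zero locus $Y$ meets $E_i$ in $D_i$ together with the two fibers
  $C_i, C_i' \cong \PP(1,2)$ over the zeros of $\alpha$.  These fibers
  meet $D_i$ transversally in $Y$, since $(t,x')$ are coordinates on
  $Y$ at the points of intersection.  Dividing the determinants of the
  normal bundles in $X$ by $L$, we find:
  \begin{align*}
    N_{D_i/Y} &= \cO_{\PP(2,2)}(1+1-5) = \cO_{\PP(2,2)}(-3), \\
    N_{C_i/Y} &= \cO_{\PP(1,2)}(0-1-1) = \cO_{\PP(1,2)}(-2),
  \end{align*}
  and likewise for $C_i'$.  The second bundle is the pullback of
  $\cO_{\PP^1}(-1)$.  Thus $D_i$, with either $C_i$ or $C_i'$, is a
  configuration as in \S\ref{sec:combs}, with $m=k=1$ and $\rho=2$.

  An unmarked stable map to $Y$ of degree $d$ has exactly one
  component that is not contracted in $S$, and this maps birationally
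  to a line $\ell \subset S$.  Any other non-contracted component
  covers one of the fibers $C_i$, $C_i'$, which have $E_i$-degree
  $-1/2$.

  If $\ell$ is not one of the $\ell_i$, its proper transform misses
  these fibers, so there are no other components.  The conditions $E_i
  \cdot d = 0$ then say that $\ell$ misses every $\ell_i$.  Such a
  line is a $(-1)$-curve in the non-orbifold part of $Y$, and
  contributes $1$.

  If $\ell = \ell_i$, the component maps to $D_i$ and has
  $E_i$-degree $1/2$.  There is then exactly one more non-contracted
  component, and it is birational to $C_i$ or $C_i'$.  So the map is a
  comb.  There are ten such combs, and by Lemma~\ref{lem:comb} each
  contributes $1/2$.
\end{proof}

It is classical that a smooth cubic surface contains two kinds of
quintuples of disjoint lines; see \cite{APS} for a discussion of their
geometry in $\PP^3$.  Indeed $S$ is the blow-up at five points of the
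Hirzebruch surface $\mathbb{F}_1$, and also of $\PP^1 \times \PP^1$.
Let $Y^0$ and $Y^1$ be the hypersurfaces built from these two
quintuples of exceptional lines.  A line disjoint from a quintuple
descends to a $(-1)$-curve on the blown-down surface.  There is one
such line in the first case and none in the second.  So $N_d(Y^0) = 6$
and $N_d(Y^1) = 5$, which proves Theorem~\ref{thm:lines}.

\begin{remark}
  The isotropy groups of $X$ act faithfully on $L$.  So in this
  example $L$ is also ample in the stronger sense of Ross--Thomas
  \cite{RT}.
\end{remark}

\section{An example in each dimension}
\label{sec:all}

We now construct the families of Theorem~\ref{thm:main}.  We start
with projective bundles over an orbicurve, in which the special member
has a contractible section that does not deform.  The polarization is
chosen to be positive on this section, but to have no sections along
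it, so that every hypersurface contains it.  Three weighted blow-ups
then turn it into the handle of a comb.

Fix $m \geq 1$ and set:
\begin{align*}
  c &= 3m, & r &= c^2+c+1, & a &= r-c, & \rho &= 3(c+1).
\end{align*}
Then $3 < \rho < r$, the integers $a$ and $a-1 = c^2$ are units modulo
$r$, and:
\begin{align}
  \label{eq:arith}
  r &= m\rho+1, & a^2+1 &\equiv a \pmod r, & \rho a &= 3 + (\rho-3)r.
\end{align}

Let $F$ be $\PP^1$ with three orbifold points $o_1,o_2,o_3$ of order
$r$.  Write $\Delta = o_1+o_2+o_3$, a divisor of degree $3/r$, and
$\cO_F(j)$ for the pullback of $\cO_{\PP^1}(j)$.  The cohomology of
$\cO_F(j)(n\Delta)$ is that of $\cO_{\PP^1}(j + 3\lfloor n/r\rfloor)$.
Define:
\begin{align*}
  K &= \cO_F(-1)(\Delta), & \deg K &= -1 + 3/r < 0, \\
  M &= \cO_F(-2)(a\Delta), & \deg M &= 1 - 3c/r > 0.
\end{align*}
Then $K$ has no cohomology, $H^0(M) = \Hom(K,M) = 0$, and both
$H^1(M)$ and $\Ext^1(M,K)$ are one-dimensional.  Let $V$ be the
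non-split extension
\[
0 \longrightarrow K \longrightarrow V \longrightarrow M \longrightarrow 0
\]
and put $G = V \oplus K^{\oplus(m-1)}$.  The space $\Hom(G,M)$ is
spanned by the surjection $\theta \colon G \to M$, whose kernel is
$K^{\oplus m}$.  Let $\eta$ generate $H^1(G) \cong H^1(M)$.  For $t
\in \Aff^1$, let
\[
0 \longrightarrow G \longrightarrow W^t \longrightarrow \cO_F \longrightarrow 0
\]
be the extension with class $t\eta$.  These form a vector bundle on $F
\times \Aff^1$.

\begin{lemma}
  \label{lem:negative}
  The duals of $G$ and $W^1$ are ample.
\end{lemma}

\begin{proof}
  The orbicurve $F$ is the quotient of the Fermat curve of degree $r$
  by $\mu_r^2$, and ampleness is tested on this cover.  By Hartshorne's
  criterion \cite{Hartshorne}, a bundle on a smooth projective complex
  curve has ample dual if all its non-zero subbundles have negative
  degree.  The maximal destabilizing subbundle of an equivariant bundle
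  is invariant, so it suffices to consider subbundles on $F$.

  We have $\deg V = 3(1-c)/r < 0$.  A line subbundle of $V$ other than
  $K$ has the form $M(-D)$ with $D$ effective, and $D \neq 0$ as $V$
  is non-split.  Suppose that its degree is non-negative.  Then $\deg D
  <1$, so $D = \sum n_i o_i$ with $0 \leq n_i < r$.  The isotropy
  weight $a - n_i$ of $M(-D)$ at $o_i$ must agree modulo $r$ with one
  of the weights $1$, $a$ of $V$.  So each $n_i$ is $0$ or $a-1$, and
  \[
  \deg D \geq (a-1)/r = 1 - (c+1)/r > \deg M,
  \]
  a contradiction.  Hence $V^\vee$ and $G^\vee$ are ample.

  For $W^1$ we use the fact, due to Gieseker \cite{Gieseker}, that a
  non-split extension of an ample bundle by $\cO$ is ample.  Indeed,
  let $A \subset W^1$ be a non-zero subbundle of non-negative degree.
  Its image in $\cO_F$ has degree at most zero, and $A \cap G$ is zero
  or of negative degree.  So $A$ maps isomorphically to $\cO_F$,
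  contradicting $\eta \neq 0$.
\end{proof}

Let $\pi \colon R^t \to F$ be the bundle of lines in $W^t$, an
orbifold of dimension $m+2$, and let $\xi$ be the relative $\cO(1)$.
All the extensions above split over the complement of a non-orbifold
point of $F$.  So near $o_i$ the family is constant, and $R^t$ is open
in $[(\CC \times \PP^{m+1})/\mu_r]$.  We use a coordinate $u$ on $\CC$
and homogeneous coordinates $w$, $x_1,\ldots,x_m$, $y$ along $\cO_F$,
$K^{\oplus m}$, $M$.  Their weights are:
\[
\begin{array}{cccc}
  u & w & x_j & y \\ \hline
  1 & 0 & 1 & a
\end{array}
\]
The differences of $0$, $1$, $a$ are units modulo $r$.  So the
orbifold locus over $o_i$ consists of the point $p_i$ where $x=y=0$,
the point $q_i$ where $w=x=0$, and the linear space $w=y=0$.

The summand $\cO_F$ of $W^0 = G \oplus \cO_F$ defines a section $C_0
\subset R^0$ through the points $p_i$.  Its normal bundle is $G$, and
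$\xi$ is trivial on it.  By Lemma~\ref{lem:negative}, $\xi$ is ample
on $R^1$.  On $R^0$ a power of $\xi$ is globally generated, because
high symmetric powers of $G^\vee$ are globally generated on the Fermat
curve.  The divisor $\PP(G) \subset R^0$ is cut out by a section of
$\xi$, and $\xi$ is ample on it.  A curve of $\xi$-degree zero must
therefore lie in its complement, the total space of $G$.  As $G^\vee$
is ample, the only such curve is $C_0$.

Thus for a suitable multiple $b$ of $r$, and for $t \in \{0,1\}$, we
have $\xi^{\otimes b} = \varphi^\star A$, where $\varphi \colon R^t
\to Z^t$ is a morphism to a normal projective variety and $A$ is an
ample line bundle.  For $t=1$, $\varphi$ is the coarse moduli map.
For $t=0$ it contracts $C_0$ to a point and is the coarse moduli map
elsewhere.  For an integer $\nu$, set:
\[
L_R = \xi^{\otimes(a+\nu b)} \otimes \pi^\star M.
\]

\begin{lemma}
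  \label{lem:bertini}
  For $\nu \gg 0$ and $t \in \{0,1\}$, a general section of $L_R$ on
  $R^t$ is transverse.  Its zero locus $S^t$ contains the points
  $p_i$.  Moreover $S^0$ contains $C_0$, with normal bundle $\ker
  \theta = K^{\oplus m}$.
\end{lemma}

\begin{proof}
  Near $o_i$, sections of $\xi^{\otimes a} \otimes \pi^\star M$ are
  functions of weight $a$ that are homogeneous of degree $a$ in
  $(w,x,y)$.  The sections $x_j^a$ show that the isotropy acts
  trivially on this bundle along $w=y=0$.  So $L_R$ is pulled back
  from $Z^t$ away from the finite set $\Sigma \subset Z^t$ of images
  of the points $p_i$ and $q_i$.

  Near each fiber of $\varphi$ over $\Sigma$ there is a transverse
  local section.  At $q_i$ we take $uy^a$, which has weight $a$ by
  \eqref{eq:arith}.  At $p_i \in R^1$ we take $yw^{a-1}$.  Along $C_0
  \subset R^0$ we take $\theta w^{a-1}$, where $w$ now denotes the
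  projection $W^0 \to \cO_F$.  In each case we multiply by a local
  generator of $A^{\otimes \nu}$.

  Let $\cF = \varphi_\star L_R$.  For $\nu \gg 0$, $\cF$ is globally
  generated and $H^0(\cF)$ surjects onto $\cF/I_\Sigma^2\cF$.  By
  Bertini's theorem a general section is transverse away from
  $\varphi^{-1}(\Sigma)$.  Transversality along $\varphi^{-1}(\Sigma)$
  is an open condition that depends only on the image in
  $\cF/I_\Sigma^2\cF$, and we have just seen that it can be met.

  Every section vanishes at $p_i$, where the isotropy acts
  non-trivially on $L_R$.  For $t=0$ it vanishes on $C_0$, because
  $L_R|_{C_0} = M$ has no sections.  If the section is transverse, its
  derivative along $C_0$ is a non-zero element of $\Hom(G,M) =
  \CC\theta$.
\end{proof}

We next blow up the points $p_i$.  Set $w=1$, and multiply all weights
by the unit $\rho \in \ZZ/r$.  By \eqref{eq:arith}, $R^t$ is then
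$[\CC^{m+2}/\mu_r]$ near $p_i$, where $(u,x_1,\ldots,x_m,y)$ have
weights $(\rho,\ldots,\rho,3)$, and sections of $L_R$ are functions of
weight $3$.  Consider the toric orbifold
\[
\cU = \big[ \big( (\CC^{m+2} \setminus \{0\}) \times \CC \big) /
\CC^\times \big] \qquad \text{with weights $(\rho,\ldots,\rho,3,-r)$},
\]
and call the last coordinate $e$.  The locus $e \neq 0$ is
$[(\CC^{m+2}\setminus\{0\})/\mu_r]$.  The divisor $e=0$ is
$\PP(\rho,\ldots,\rho,3)$, with normal bundle $\cO(-r)$, and it is
contracted by a projective morphism $|\cU| \to \CC^{m+2}/\mu_r$.

Gluing in $\cU$ at the three points $p_i$ gives a smooth proper family
of orbifolds $X^t$ over $\Aff^1$, with exceptional divisors $E_i$ and
morphisms $|X^t| \to |R^t|$.  Let $L^t$ be the line bundle obtained by
gluing $L_R$ to $\cO_\cU(3)$.  Expand a section of $L_R$ at $p_i$ into
parts that are homogeneous for the integer weights
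$(\rho,\ldots,\rho,3)$.  It extends to a section of $L^t$ by the rule:
\begin{equation}
  \label{eq:extend}
  \sum_{j \geq 0} f_{3+jr} \longmapsto \sum_{j \geq 0} e^j f_{3+jr}.
\end{equation}
As $3 < \rho < r$, the term $f_3$ is a multiple of $y$, and it is the
only linear term on the left.  For the sections of
Lemma~\ref{lem:bertini} it is non-zero.  So their extensions are
transverse, and their zero loci $Y^0$, $Y^1$ meet $E_i$ in
\[
D_i = \{e=y=0\} \cong \PP(\rho,\ldots,\rho).
\]
The normal bundle of $D_i$ in $Y^t$ is $\cO(-r) = \cO(-m\rho-1)$.

Let $C \subset Y^0$ be the proper transform of $C_0$.  In the chart
$u=1$ of $\cU$, the functions $e,x_1,\ldots,x_m$ are coordinates on
$Y^0$ along $D_i$, and $C$ is the $e$-axis.  So $C$ meets $D_i$
transversally in one point.  The function $x_j$ in this chart is
$x_j/u$ in the old coordinates.  Hence the normal bundle of $C$ in
$Y^0$ is generated there by the vectors $u\,\partial/\partial x_j$,
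which are the local generators of $\cO_F(-1)^{\oplus m} \subset
K^{\oplus m}$.  The normal bundle is therefore the pullback of
$\cO_{\PP^1}(-1)^{\oplus m}$, and $C,D_1,D_2,D_3$ satisfy the
hypotheses of \S\ref{sec:combs}.

\begin{lemma}
  For $\nu \gg 0$, the line bundle $L^t$ is ample for every $t \in
  \Aff^1$.
\end{lemma}

\begin{proof}
  Rescaling $G$ gives $(X^t,L^t) \cong (X^1,L^1)$ for $t \neq 0$, so
  we may take $t \in \{0,1\}$.  Increasing $\nu$ twists $L^t$ by the
  pullback of $A$.  It thus suffices to check ampleness on the fibers
  of $X^t \to Z^t$.  Their positive-dimensional components are the
  $E_i$, on which $L^t$ is $\cO(3)$, and the curve $C$.

  The bundle $L_R|_{C_0} = M$ has a rational section whose divisor is
  $a\Delta$ minus twice a non-orbifold point.  Near $p_i$ it is a unit
  times $u^a$.  By \eqref{eq:arith} and \eqref{eq:extend}, it extends
  as a unit times $u^ae^{\rho-3}$.  The point $C \cap E_i$ has
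  isotropy $\mu_\rho$, so:
  \[
  \deg L^0|_C = -2 + 3\,\frac{\rho-3}{\rho} = 1 - \frac{9}{\rho}.
  \]
  This is positive since $\rho \geq 12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in dimension $m+2$]
  Let $d$ be the degree of a comb in $Y^0$.  It has degree zero against
  $\xi^{\otimes b}$ and degree one over $|F| = \PP^1$.  For $t \neq
  0$, every curve in $X^t$ of $\xi^{\otimes b}$-degree zero lies in
  $E_1 \cup E_2 \cup E_3$, and so has degree zero over $\PP^1$.  Thus
  $X^t$ contains no curve of degree $d$, and $N_d(Y^1) = 0$.

  It follows that the stack of degree-$d$ stable maps to the fibers of
  the family is supported over $0 \in \Aff^1$.  The class
  $[X^0_{0,0,d}]^\vir$ is the Gysin pullback of its virtual class
  along $\{0\} \to \Aff^1$.  The normal bundle is trivial, so this
  pullback kills every cycle supported over $0$.  Hence
  $[X^0_{0,0,d}]^\vir = 0$.

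  Finally, a stable map to $Y^0$ of degree $d$ has $\xi^{\otimes
    b}$-degree zero, so its image lies in $C \cup D_1 \cup D_2 \cup
  D_3$.  Its degree over $\PP^1$ shows that exactly one component
  dominates $C$, and does so birationally.  Its degree against $E_i$
  then shows that the components in $D_i$ have total degree one in
  $|D_i| = \PP^m$.  So the unmarked genus-zero stable maps of degree
  $d$ are precisely the combs.  Lemma~\ref{lem:comb}, with $k=3$ and
  $\rho = 9m+3$, gives the value of $N_d(Y^0)$.
\end{proof}

\begin{remark}
  The blow-ups serve only to remove the marked points.  For $\nu \gg
  0$ the pairs $(R^t,L_R)$ already form a polarized family for which
  ($\ddagger$) fails.  The only genus-zero stable map to $S^0$ of degree
  $[C_0]$ with three marked points, lying over $p_1,p_2,p_3$, is the
  inclusion of $C_0$.  It is rigid and unobstructed, so it gives a
  non-zero invariant.  But $R^1$ has no curve of this degree.  Here
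  $S^0$ and $S^1$ have no isotropy in codimension one, and for $m=1$
  all orbifold points of $R^t$ are isolated.
\end{remark}

\section{Deformation invariance}
\label{sec:invariance}

We now give two situations in which ($\ddagger$) holds.  The second
completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
  \label{pro:invariance}
  Let $Y^0$ and $Y^1$ be hypersurfaces in members $(X^0,L^0)$ and
  $(X^1,L^1)$ of a polarized family.  They have the same ambient
  invariants if either:
  \begin{enumerate}
  \item $H^1(X^0,L^0) = H^1(X^1,L^1) = 0$; or
  \item the members of the family are surfaces.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Over the open subset of $B$ where $H^1(X^t,L^t) = 0$, the spaces
  $H^0(X^t,L^t)$ form a vector bundle.  The transverse sections form a
  Zariski-open, hence connected, subset of its total space.  So $Y^0$
  and $Y^1$ belong to one smooth family of hypersurfaces.

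  (2) Fix a path joining the two points of $B$.  Transport along it
  identifies the components of the inertia stacks $IX^0$ and $IX^1$,
  preserving orders, ages and the power maps.  Both $Y^0$ and $Y^1$
  are connected, by ampleness.

  Suppose first that one of them, say $Y^0$, has non-trivial generic
  isotropy.  It is then a component of the orbifold locus of $X^0$.
  The local isotropy representations are constant in the family, so
  $Y^0$ deforms smoothly along the path to a component $Y'$ of the
  orbifold locus of $X^1$.  The generic isotropy acts non-trivially on
  the normal bundle $L^0|_{Y^0}$, and hence on $L^1|_{Y'}$.  Every
  section of $L^1$ therefore vanishes on $Y'$.  Since $Y'$ has class
  $c_1(L^1)$ we get $Y' = Y^1$, and the invariants agree.

  Otherwise, let $(X,L,Y)$ be either of the two triples.  The genus of
  $Y$ and its orbifold points can be recovered as follows.  Each
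  orbifold point $y \in Y$ has cyclic isotropy, of order $r_y$ say,
  with a generator $g_y$ of age $1/r_y$ on $T_yY$.  For a twisted
  sector $\gamma$ of $X$, let $n_\gamma$ be the number of $y$ with
  $(y,g_y) \in \gamma$.  Let $\gamma$ have order $p$.  Then $n_\gamma
  = 0$ unless $\age_\gamma TX - \age_\gamma L = 1/p$.  If this
  equality holds, each point of $IY$ over $\gamma$ has the form
  $(y,g_y^{r_y/p})$.  These points are the zeros of a transverse
  section of $L^\inv$ on $\gamma$, so:
  \[
  \int_\gamma \be(L^\inv) = \sum_{j \geq 1} \sum_{\gamma'}
  \frac{n_{\gamma'}}{jp}.
  \]
  The inner sum is over the sectors $\gamma'$ of order $jp$ whose
  $j$-th power lies in $\gamma$.  By descending induction on $p$, the
  numbers $n_\gamma$ are the same for $Y^0$ and $Y^1$.  The degree of
  $TY$ is the same by adjunction, and hence so is the genus.

  Thus $Y^0$ and $Y^1$ are deformation-equivalent orbicurves, by an
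  equivalence that is compatible with the restriction of even classes
  from $IX$ and with $i_\star$ on degrees.  This proves the claim for
  even insertions.  Odd classes restrict to zero unless they are
  untwisted and $|Y|$ has positive genus.  In that case all genus-zero
  maps to $Y$ are constant.  An invariant with an odd insertion then
  vanishes if some marked point is twisted.  If none is, it is a
  universal multiple of $\int_X \alpha_1 \cdots \alpha_n\, c_1(L)$,
  where the $\alpha_j$ are the insertions.
\end{proof}

\section{Conclusion}

In dimension three and above, the ambient invariants of an ample
orbifold hypersurface depend on more than the deformation class of
$(X,L)$.  A general method for computing them must therefore use
further information, such as the section that defines $Y$ or a GIT
presentation adapted to it.  The quasimap results of
\cite{Wang1,Webb,JSZ} do use such information.  There is no conflict
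with Wang's theorem \cite{Wang2} either, since it supplies only some
of the points on the cone of $Y$.  Theorem~\ref{thm:main} shows that
points constructed from deformation invariants of $(X,L)$ cannot, in
general, be enough to recover even the numbers $N_d(Y)$.

When $-K_X$ is nef, Kodaira vanishing for orbifolds \cite{MO} gives
$H^1(X,L)=0$.  By Proposition~\ref{pro:invariance}, ($\ddagger$) then
holds between any two such members of a family.  We have not decided
whether the Gromov--Witten theory of $X$ determines the ambient
invariants of $Y$ in this case.  Theorem~\ref{thm:limit} shows that, if
it does, the rule is not simply to take non-equivariant limits of
twisted invariants, even for a Calabi--Yau threefold in a weighted
projective space for which all those limits exist.

\begin{thebibliography}{99}

\bibitem{AGV}
D.~Abramovich, T.~Graber and A.~Vistoli,
\emph{Gromov--Witten theory of Deligne--Mumford stacks},
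Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem{APS}
J.~Armstrong, M.~Povero and S.~Salamon,
\emph{Twistor lines on cubic surfaces}, arXiv:1212.2851.

\bibitem{CGIJJM}
T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson and C.~Manolache,
\emph{The Quantum Lefschetz Hyperplane Principle can fail for positive
  orbifold hypersurfaces},
Math. Res. Lett. \textbf{19} (2012), 997--1005; arXiv:1202.2754.

\bibitem{CG}
T.~Coates and A.~Givental,
\emph{Quantum Riemann--Roch, Lefschetz and Serre},
Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{Gieseker}
D.~Gieseker,
\emph{$p$-ample bundles and their Chern classes},
Nagoya Math. J. \textbf{43} (1971), 91--116.

\bibitem{Guere}
J.~Gu\'er\'e,
\emph{Hodge--Gromov--Witten theory},
\'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 3.

\bibitem{Hartshorne}
R.~Hartshorne,
\emph{Ample vector bundles on curves},
Nagoya Math. J. \textbf{43} (1971), 73--89.

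\bibitem{JSZ}
F.~Janda, N.~Sultani and Y.~Zhou,
\emph{Gromov--Witten invariants of non-convex complete intersections in
  weighted projective stacks}, arXiv:2409.06193.

\bibitem{KKP}
B.~Kim, A.~Kresch and T.~Pantev,
\emph{Functoriality in intersection theory and a conjecture of Cox, Katz,
  and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{MO}
K.~Matsuki and M.~Olsson,
\emph{Kawamata--Viehweg vanishing as Kodaira vanishing for stacks},
Math. Res. Lett. \textbf{12} (2005), 207--217.

\bibitem{OP}
A.~Oneto and A.~Petracci,
\emph{On the quantum periods of del Pezzo surfaces with $\frac13(1,1)$
  singularities}, Adv. Geom. \textbf{18} (2018); arXiv:1507.08589.

\bibitem{RT}
J.~Ross and R.~Thomas,
\emph{Weighted projective embeddings, stability of orbifolds, and constant
  scalar curvature K\"ahler metrics},
J. Differential Geom. \textbf{88} (2011), 109--159.

\bibitem{SW}
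N.~Sultani and R.~Webb,
\emph{Subtleties of Quantum Lefschetz without convexity}, arXiv:2208.08987.

\bibitem{Tseng}
H.-H.~Tseng,
\emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre},
Geom. Topol. \textbf{14} (2010), 1--81.

\bibitem{Wang1}
J.~Wang,
\emph{A mirror theorem for Gromov--Witten theory without convexity},
arXiv:1910.14440.

\bibitem{Wang2}
J.~Wang,
\emph{Quantum Lefschetz theorem revisited}, preprint, 2023.

\bibitem{Webb}
R.~Webb,
\emph{Abelianization and quantum Lefschetz for orbifold quasimap
  $I$-functions}, arXiv:2109.12223.

\bibitem{Zhou}
Y.~Zhou,
\emph{Quasimap wall-crossing for GIT quotients},
Invent. Math. \textbf{227} (2022), 581--660.

\end{thebibliography}

\end{document}
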